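\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\Omega}
\newcommand{\pom}{{\partial\Omega}}
\newcommand{\dd}{\delta_\Omega}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
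\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\Lip}{Lip}
\begin{document}

\title[Local Varopoulos extensions]{Local Varopoulos extensions of measurable functions for arbitrary boundary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subsetneq\mathbb R^{n+1}$ be any open set and $\mu$ any Radon measure on $\partial\Omega$. We construct one order-preserving operator which takes each measurable function $f$ on $\partial\Omega$ to a function $u_f\in C^\infty(\Omega)$ with non-tangential limit $f$, and which satisfies the following local estimate. In the tent over any open set $O\subset\partial\Omega$, the non-tangential maximal function of $u_f-c$ and the $L^1$ area functional of $\nabla u_f$ are bounded in $L^p(\mu)$ by a multiple of $\|f-c\|_{L^p(O,\mu)}$, for all $c\in\mathbb R$ and all $0<p<\infty$. No doubling, growth or connectivity condition is assumed. When $\partial\Omega$ is Ahlfors regular, the Carleson functional of $\nabla u_f$ is bounded at every point by the sharp maximal function of $f$. Thus a single extension gives, in localized form, the $\mathrm{BMO}$ and $L^p$ theorems of Varopoulos, Hyt\"onen--Ros\'en and Mourgoglou--Zacharopoulos and the $L^1$ theorem of Gagliardo. It also preserves Lipschitz continuity. The condition on the aperture of the tents and the growth of the constant as $p\to\infty$ are sharp, and in local John domains the local estimate can be reversed.
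\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout the paper, $\om\subsetneq\R^{n+1}$, $n\ge1$, is a non-empty open set, $\dd(x):=\dist(x,\om^c)$, and $\mu$ is a non-zero Radon measure on $\pom$. Our first goal is to extend an arbitrary measurable boundary function $f$ to $\om$ so that, above each piece of the boundary, the gradient of the extension is controlled in an $L^1$ sense by the oscillation of $f$ on that piece alone. Our second goal is to show that this control cannot be improved.

Varopoulos \cite{V1,V2} proved that each $f\in\BMO(\R^n)$ has a smooth extension $u$ to $\R^{n+1}_+$ with
\begin{equation}\label{eq:var}
\int_{B(\xi,r)\cap\R^{n+1}_+}|\nabla u|\,dx\le C\,r^n\,\|f\|_{\BMO},\qquad \xi\in\R^n,\ r>0.
\end{equation}
The Poisson extension need not satisfy \eqref{eq:var}, and his construction is non-linear. It rests on an iteration of $\varepsilon$-approximations. Hyt\"onen and Ros\'en \cite{HR} obtained the analogue for $L^p(\R^n)$, $1<p<\infty$. For $p=1$, the existence of an extension with integrable gradient is an older theorem of Gagliardo \cite{Ga}, proved by a different construction. Estimate \eqref{eq:var} was carried over to uniformly rectifiable boundaries by Hofmann and Tapiola \cite{HT}, and to certain uniform domains with unrectifiable boundaries by Bortz, Poggi, Tapiola and Tolsa \cite{BPTT}.

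The work closest to ours is that of Mourgoglou and Zacharopoulos \cite{MZ}. They consider $s$-Ahlfors regular boundaries, $0<s\le n$, and extend functions in $\BMO$ \cite[Theorem 1.1]{MZ} and in $L^p$, $1<p<\infty$ \cite[Theorem 1.3]{MZ}. For $s=n$ they assume the corkscrew and pointwise John conditions, and the boundary values are attained by Whitney averages along certain curves. Unless the local John condition holds, the $\BMO$ function must also have compact support. Separate constructions treat Lipschitz and H\"older data \cite[Theorems 1.4 and 1.5]{MZ}. In these theorems the extension is built for a given function space, and it is estimated by a global norm of $f$.

To state our results, we define the cones and the tents
\[
\gamma_\alpha(\xi):=\{x\in\om:|x-\xi|<(1+\alpha)\dd(x)\},\qquad
T_\beta(O):=\om\setminus\bigcup_{\xi\in\pom\setminus O}\gamma_\beta(\xi),
\]
for $\xi\in\pom$, $O\subset\pom$ and $\alpha,\beta>0$. For a function or vector field $F$ on $\om$ we set
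\[
\cN_\alpha(F)(\xi):=\sup_{\gamma_\alpha(\xi)}|F|,\qquad
\cA_\alpha(F)(\xi):=\sum_{j\in\Z}2^{-j}\sup_{\substack{x\in\gamma_\alpha(\xi)\\ 2^{-j-1}<\dd(x)\le2^{-j}}}|F(x)|,
\]
where $\sup\varnothing=0$. Both are lower semicontinuous in $\xi$. The second is a strong form of the usual area functional, since
\begin{equation}\label{eq:Adom}
\cN_\alpha(\dd F)(\xi)+\int_{\gamma_\alpha(\xi)}|F|\,\dd^{-n}\,dx\le C(n,\alpha)\,\cA_\alpha(F)(\xi).
\end{equation}
Let $L^0(\mu)$ be the space of real Borel functions on $\pom$ modulo equality $\mu$-almost everywhere. The main result is the following.

\begin{theorem}\label{th:main}
Let $0<\alpha<\beta$. There is a map $f\mapsto u_f$ from $L^0(\mu)$ to $C^\infty(\om)$ with the following properties, for every $f\in L^0(\mu)$, every relatively open $O\subset\pom$ and every $c\in\R$.
\begin{itemize}
\item[(i)] For all $\lambda>0$,
\[
\mu\big(\{\cN_\alpha((u_f-c)\one_{T_\beta(O)})>\lambda\}\big)\le C\,\mu\big(O\cap\{|f-c|>\lambda\}\big).
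\]
\item[(ii)] For all $p\in(0,\infty)$,
\[
\|\cA_\alpha(\one_{T_\beta(O)}\nabla u_f)\|_{L^p(\mu)}\le C^{1+1/p}(1+p)\,\|f-c\|_{L^p(O,\mu)}.
\]
\item[(iii)] For $\mu$-a.e.\ $\xi\in\pom$, we have $u_f(x_k)\to f(\xi)$ whenever $x_k\in\gamma_\alpha(\xi)$ and $x_k\to\xi$.
\item[(iv)] If $f\le g$, then $u_f\le u_g$. Also $u_{tf+c}=tu_f+c$ for all $t\in\R$. In particular, $\sup_\om|u_f-u_g|\le\|f-g\|_{L^\infty(\mu)}$.
\end{itemize}
The constant $C$ depends only on $n$, $\alpha$ and $\beta$.
\end{theorem}

The function $u_f$ does not depend on $p$, $O$ or $c$, and $f$ need not be locally integrable. As usual, (iii) is void at points which cannot be approached within the cone. Taking $p=1$ in (ii) and using \eqref{eq:Adom} and Fubini's theorem, we get
\begin{equation}\label{eq:L1}
\int_{T_\beta(O)}|\nabla u_f(x)|\,\frac{\mu\big(B(x,(1+\alpha)\dd(x))\big)}{\dd(x)^n}\,dx\le C\inf_{c\in\R}\int_O|f-c|\,d\mu .
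\end{equation}
For Lebesgue measure on $\partial\R^{n+1}_+$ the weight is constant. Then \eqref{eq:L1} is Gagliardo's estimate when $O=\R^n$, and it gives \eqref{eq:var} when $O$ is a ball. But $\mu$ may equally be a measure with atoms, or the harmonic measure of an arbitrary bounded domain.

Suppose now that $\pom$ is $s$-Ahlfors regular, which means that $\sigma:=\mathcal H^s|_\pom$ is non-zero and $\sigma(B(\xi,r))\approx\min(r,\diam\pom)^s$ for $\xi\in\pom$ and $r>0$. As in \cite{MZ}, put
\[
m_\infty(F)(x):=\sup_{B(x,\dd(x)/2)}|F|,\qquad
\cC_s(F)(\xi):=\sup_{r>0}\frac1{r^s}\int_{B(\xi,r)\cap\om}m_\infty(F)\,\dd^{s-n}\,dx.
\]
We write $\cM$ for the centered Hardy--Littlewood maximal operator of $\sigma$, and
\[
\cM^\sharp f(\xi):=\sup_{r>0}\,\inf_{c\in\R}\fint_{B(\xi,r)}|f-c|\,d\sigma .
\]

\begin{theorem}\label{th:AR}
Let $\pom$ be $s$-Ahlfors regular, $0<s<n+1$, and let $f\mapsto u_f$ be the map of Theorem \ref{th:main} for $\mu=\sigma$, $\alpha=4$ and $\beta=5$. Let $f\in L^1_{\rm loc}(\sigma)$ and $\alpha'>0$.
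\begin{itemize}
\item[(i)] For every $\xi\in\pom$ and $r>0$,
\[
\frac1{r^s}\int_{B(\xi,r)\cap\om}m_\infty(\nabla u_f)\,\dd^{s-n}\,dx\lesssim\inf_{c\in\R}\fint_{B(\xi,11r)}|f-c|\,d\sigma .
\]
\item[(ii)] At every point of $\pom$,
\[
\cC_s(\nabla u_f)+\cN_{\alpha'}(\dd\nabla u_f)\lesssim\cM^\sharp f\qquad\text{and}\qquad\cN_{\alpha'}(u_f)\lesssim\cM f .
\]
\item[(iii)] If $\xi$ is a Lebesgue point of $f$, then $u_f(x)\to f(\xi)$ as $x\to\xi$ within $\gamma_{\alpha'}(\xi)$.
\item[(iv)] If $f\in\Lip_\tau(\pom)$, $0<\tau\le1$, then $u_f$, extended by $f$ on $\pom$, satisfies $\|u_f\|_{\Lip_\tau(\overline\om)}\lesssim\|f\|_{\Lip_\tau(\pom)}$. If $f$ is Lipschitz with compact support, and either $\om$ is bounded or $\pom$ is unbounded, then also $\int_\om|\nabla u_f|^2\dd^{s-n}dx<\infty$.
\end{itemize}
The constants depend only on $n$, $s$, the Ahlfors regularity constant and, in \textup{(ii)}, on $\alpha'$.
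\end{theorem}

For $f\in\BMO(\sigma)$ and for $f\in L^p(\sigma)$, $p>1$, parts (ii) and (iii) and Theorem \ref{th:main}(iv) give the conclusions of \cite[Theorems 1.1 and 1.3]{MZ}, without the geometric and support hypotheses made there. (The sharp non-tangential maximal function of \cite{MZ} is at most $C\sup_\om\dd|\nabla u_f|$, by the mean value theorem.) Weighted estimates for $A_p$ weights follow from (ii). Part (i) gives the Campanato estimates, and a vanishing Carleson condition for data of vanishing mean oscillation. All of these hold for one and the same extension.

Our last result concerns optimality. The local John condition is recalled in Definition \ref{def:john}.

\begin{theorem}\label{th:sharp}
\begin{itemize}
\item[(a)] Let $\om$ satisfy the local John condition with constant $\theta$, and let $\alpha\ge1/\theta$. Suppose that $F\in C^1(\om)$ converges to $f$ in the sense of Theorem \ref{th:main}\textup{(iii)}. Then, for $0<p<\infty$ and $B=B(\xi,r)$ with $\xi\in\pom$ and $r<2\diam\om$,
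\[
\inf_{c\in\R}\|f-c\|_{L^p(B,\mu)}\le\theta^{-1}\|\cA_\alpha(\one_{2\theta^{-1}B}\nabla F)\|_{L^p(\mu)} .
\]
If $\pom$ is also Ahlfors regular, the extension of Theorem \ref{th:AR} satisfies $\cC_s(\nabla u_f)\approx\cM^\sharp f$ at every point of $\pom$.
\item[(b)] Theorem \ref{th:main} is false whenever $\beta\le\alpha$.
\item[(c)] Let $\mu$ be Lebesgue measure on $\partial\R^2_+$. For any map $L^0(\mu)\to C^1(\R^2_+)$ satisfying Theorem \ref{th:main}\textup{(i)}, the best constant in Theorem \ref{th:main}\textup{(ii)} is at least a fixed multiple of $p$ for all $p\ge1$, and the estimate fails for $p=\infty$.
\end{itemize}
\end{theorem}

By (a), in a local John domain $u_f$ does as well as any other extension of $f$, on all balls and for all exponents at once, up to a constant and a fixed dilation of the ball.

\begin{remark}
The map in Theorem \ref{th:main} cannot in general be linear. In the half-space with Lebesgue measure, multiplying $u_f$ by a cut-off in the vertical variable gives a bounded right inverse of the trace $W^{1,1}(\R^{n+1}_+)\to L^1(\R^n)$. No such inverse is linear, by a theorem of Peetre \cite{Pe}.
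\end{remark}

The proof of Theorem \ref{th:main} uses no iteration of approximations and no trace theorem. We first extend the characteristic function of a set $A$. Going from large scales to small ones, we assign the value $1$ where $A$ has density above $2/3$ and the value $0$ where it has density below $1/3$. Elsewhere the value is inherited from the previous scale. Each change lowers the $L^1(\mu)$ distance to $\one_A$ by a fixed fraction of its size, so the sum of all changes is controlled. A general $f$ is then extended by integrating over its level sets.

Two devices replace the doubling property. First, densities are taken with respect to hat functions rather than dyadic cubes. The variation of a hat function over all scales is bounded pointwise by the hat function itself (Lemma \ref{lem:hat}), so no small boundary condition is needed. Second, each Whitney cube takes its value from the \emph{heaviest} nearby cell. Together with the gap between $\alpha$ and $\beta$, this allows a John--Nirenberg argument for any measure.

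\subsection{Related results}
Trace and extension theorems of Gagliardo type are known for limiting Besov spaces, including exponents $p<1$ \cite{FJ}, in metric spaces \cite{MSS,Ch}, and with weights \cite{Ty}. They concern the global norm of a fixed space. Extensions of Sobolev data are studied in \cite{AMV}, and the Lipschitz extension of \cite{MZ} is applied to boundary value problems in \cite{MP,MPU}. We are not aware of an earlier proof of \eqref{eq:L1} or of Theorem \ref{th:AR}(i), even in the half-space.

Several of our tools have precedents. The two-threshold rule is the one behind Doob's upcrossing inequality \cite{Do}, and is a relative of the play operator, see \cite{GL}. Linear splines serve as a substitute for dyadic cubes in the work of Auscher and Hyt\"onen \cite{AH}. That horizontal differences can be controlled by vertical ones was observed, for Lebesgue measure, in \cite{HR}. Our formula \eqref{eq:b} is a kind of median. Medians replace averages in Lerner's formula \cite{Le}, and in Whitney extensions for $p<1$ in \cite{HIT}.

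\section{Preliminaries and notation}\label{sec:prelim}

We put $d:=n+1$ and view $\mu$ as a measure on $\R^d$. Balls are open. In Sections \ref{sec:prelim}--\ref{sec:construction}, the numbers $0<\alpha<\beta$ are fixed, and the constants $C$ and those implicit in $\lesssim$ and $\approx$ depend only on $n$, $\alpha$ and $\beta$.

\subsection{Nodes and hat functions}
A \emph{node} of generation $k\in\Z$ is a pair $v=(k,z_v)$ with $z_v\in2^{-k}\Z^d$. We write $\ell(v):=2^{-k}$, denote by $\cV_k$ the set of these nodes, and let $\cV:=\bigcup_k\cV_k$. The \emph{hat function} of $v$ is
\[
\psi_v(y):=\prod_{i=1}^d\Big(1-\frac{|y_i-z_{v,i}|}{\ell(v)}\Big)_+ .
\]
We use three concentric cubes:
\[
I_v:=\{|y-z_v|_\infty\le\tfrac12\ell(v)\},\quad I_v^*:=\{|y-z_v|_\infty\le\tfrac34\ell(v)\},\quad Q_v:=\{\psi_v>0\}.
\]
Piecewise linear interpolation in each variable gives
\begin{equation}\label{eq:refine}
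\sum_{w\in\cV_k}\psi_w=1,\qquad \psi_v=\sum_{w\in\cV_k}\psi_v(z_w)\,\psi_w\quad\text{for }v\in\cV_{k-1}.
\end{equation}
In particular, $Q_w\subset Q_v$ if $v\in\cV_{k-1}$, $w\in\cV_k$ and $\psi_v(z_w)>0$.

For $a:\cV\to\R$ define
\[
L_ka:=\sum_{w\in\cV_k}a_w\psi_w,\qquad \widehat a_w:=\sum_{v\in\cV_{k-1}}\psi_v(z_w)\,a_v\quad(w\in\cV_k).
\]
Thus $\widehat a_w$ is a convex combination of values of $a$ in the previous generation. For $w\in\cV_k$ we have $L_ka(z_w)=a_w$, and \eqref{eq:refine} shows that
\begin{equation}\label{eq:Lk}
L_{k-1}a=L_k\widehat a,\qquad L_ka-L_{k-1}a=\sum_{w\in\cV_k}(a_w-\widehat a_w)\psi_w .
\end{equation}
Let $e_v(w):=\psi_v(z_w)$ if $\ell(w)\le\ell(v)$, and $e_v(w):=0$ otherwise. If $a$ vanishes on $\cV_k$ for all $k$ below some integer, then summing \eqref{eq:Lk} gives the finite expansion
\begin{equation}\label{eq:expand}
a_w=\sum_{v\in\cV}(a_v-\widehat a_v)\,e_v(w),\qquad w\in\cV .
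\end{equation}
Finally, set
\[
D_v(w):=\frac{\ell(w)}{\dist(z_w,Q_v^c)}\,e_v(w)\quad\text{if }e_v(w)>0,\qquad D_v(w):=0\quad\text{otherwise}.
\]

\begin{lemma}\label{lem:hat}
Let $v,w,w'\in\cV$ and $K\ge1$.
\begin{itemize}
\item[(a)] $e_v(w)\le4^d\psi_v(y)$ for all $y\in I_w^*$.
\item[(b)] $\sum_{w\in\cV}D_v(w)\one_{I_w}\lesssim\psi_v$ everywhere in $\R^d$.
\item[(c)] If $K^{-1}\le\ell(w)/\ell(w')\le K$ and $|z_w-z_{w'}|\le K\min(\ell(w),\ell(w'))$, then
\[
|e_v(w)-e_v(w')|\le dK\,\big(D_v(w)+D_v(w')\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho_i(y):=(\ell(v)-|y_i-z_{v,i}|)_+$ and $\rho:=\min_i\rho_i$. Then $\psi_v=\ell(v)^{-d}\prod_i\rho_i$ and $\rho=\dist(\cdot,Q_v^c)$. Suppose that $e_v(w)>0$. Each $\rho_i(z_w)$ is then a positive integer multiple of $\ell(w)$. For $y\in I_w^*$ we have $|\rho_i(y)-\rho_i(z_w)|\le\frac34\ell(w)$, and therefore
\[
\tfrac14\rho_i(z_w)\le\rho_i(y)\le2\rho_i(z_w).
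\]
This proves (a). It also shows that, for $y\in I_w$,
\[
\ell(w)\le4\rho(y)\qquad\text{and}\qquad D_v(w)\le2\cdot4^d\,\frac{\ell(w)}{\rho(y)}\,\psi_v(y).
\]
A point $y$ lies in at most $2^d$ cubes $I_w$ of each generation, so (b) follows by summing a geometric series.

In (c) we may assume that $e_v(w)>e_v(w')$. If $\ell(w')>\ell(v)$, then $\rho(z_w)\le\ell(v)\le K\ell(w)$, and so $e_v(w)\le KD_v(w)$. Otherwise put $t:=K\ell(w)/\rho(z_w)$. Since $\rho_i(z_{w'})\ge(1-t)_+\rho_i(z_w)$ for every $i$, we get
\[
e_v(w')\ge(1-t)_+^d\,e_v(w)\ge(1-d\cdot t)\,e_v(w)=e_v(w)-dK\,D_v(w).\qedhere
\]
\end{proof}

\subsection{The Whitney decomposition}
Let
\[
\varepsilon:=\frac{\beta-\alpha}4,\qquad\kappa:=\frac{\varepsilon}{100(1+\beta)},\qquad B_i(x):=B\big(x,(1+\alpha+i\varepsilon)\dd(x)\big),\quad 0\le i\le4 .
\]
Then $x\in\gamma_\alpha(\xi)$ if and only if $\xi\in B_0(x)$, and $x\in T_\beta(O)$ if and only if $B_4(x)\cap\pom\subset O$.

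Let $\WW$ be the family of maximal half-open dyadic cubes $P$ with $\diam P\le\kappa\dist(P,\om^c)$. It is a partition of $\om$, and
\begin{equation}\label{eq:whit}
\tfrac13\kappa\,\dd(x)\le\diam P\le2\kappa\,\dd(x)\qquad\text{for }x\in1.1P .
\end{equation}
We write $P\sim P'$ if $1.1P\cap1.1P'\ne\varnothing$. In this case $\ell(P')\le6\ell(P)$, where $\ell$ denotes side length, and each $P$ has boundedly many such neighbors, itself included. Fix non-negative $\varphi_P\in C_c^\infty(\R^d)$ with $\supp\varphi_P\subset1.1P$, $|\nabla\varphi_P|\lesssim1/\ell(P)$ and $\sum_P\varphi_P=\one_\om$. If $x_P$ is the center of $P$, we put $B_i(P):=B_i(x_P)$. These balls have radius $\approx\ell(P)$.

There are boundedly many nodes $w$ with $\ell(w)=\ell(P)$ and $z_w\in B_3(P)$. Among them we fix one for which $\mu(I_w)$ is \emph{largest}, and call it $w(P)$. Each node equals $w(P)$ for boundedly many $P$.

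\begin{lemma}\label{lem:whit}
Let $P,P'\in\WW$ with $P\sim P'$, and let $x\in1.1P$.
\begin{itemize}
\item[(a)] If $x\in\gamma_\alpha(\xi)$, then $\xi\in B_1(P)$. The $\ell(P)$-neighborhood of $B_1(P)$ lies in $B_2(P)$.
\item[(b)] $\mu(B_2(P))\lesssim\mu(I_{w(P')})$.
\item[(c)] $Q_{w(P')}\subset B_4(x)$.
\end{itemize}
Moreover, $\WW$ splits into classes $\WW_1,\dots,\WW_M$, with $M\lesssim1$, so that any two different cubes $P,R$ of the same class satisfy
\begin{equation}\label{eq:color}
\ell(R)\le\ell(P)\ \text{ and }\ B_4(R)\cap B_4(P)\ne\varnothing\quad\Longrightarrow\quad\diam B_4(R)\le\ell(P)/100 .
\end{equation}
\end{lemma}

\begin{proof}
Let $x',x''\in1.1P\cup1.1P'$ and $r:=\diam P+\diam P'$. Then $|x'-x''|\le1.1r$, and $r\le14\kappa\dd(x'')$ by \eqref{eq:whit}. Hence $4(1+\beta)r<\varepsilon\dd(x'')$. As $\dd$ is $1$-Lipschitz, the closed $r$-neighborhood of $B_i(x')$ is contained in $B_{i+1}(x'')$ for $0\le i\le3$. The cases $i=0,1$ give (a), and the case $i=3$ gives (c). By the case $i=2$, the cubes $I_w$ with $\ell(w)=\ell(P')$ and $z_w\in B_3(P')$ cover $B_2(P)$. This gives (b).

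Join two different cubes of $\WW$ by an edge if they violate \eqref{eq:color} in one of the two orders. Joined cubes have comparable side lengths, and their distance is at most a constant times either side length. So this countable graph has bounded degree, and a greedy coloring gives the classes.
\end{proof}

For $a:\cV\to\R$ and $P\in\WW$ we put
\[
\osc_P(a):=\max_{P'\sim P}|a_{w(P')}-a_{w(P)}| .
\]

\subsection{Geometry of domains}
The following condition is used only in Theorem \ref{th:sharp}(a). We state it in the form in which it enters the trace theorem of \cite[Section 6]{MZ}.

\begin{definition}\label{def:john}
$\om$ satisfies the \emph{local John condition} with constant $\theta\in(0,1)$ if each ball $B=B(\xi,r)$, with $\xi\in\pom$ and $0<r<2\diam\om$, contains a point $x_B\in\om$ with the following property. Every $\zeta\in B\cap\pom$ is joined to $x_B$ by a curve $\Gamma$, parametrized by arc length with $\Gamma(0)=\zeta$, such that $\dd(\Gamma(t))>\theta t$ for $t>0$.
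\end{definition}

\section{Discrete extension of characteristic functions}

For $w\in\cV$ and a Borel set $A\subset\pom$, let
\[
\mu_w:=\int\psi_w\,d\mu,\qquad m_w(A):=\frac1{\mu_w}\int_A\psi_w\,d\mu,
\]
with $m_w(A):=1/2$ if $\mu_w=0$.

\begin{lemma}\label{lem:exist}
To each Borel set $A\subset\pom$ one can assign a function $a=a(A):\cV\to[0,1]$, unchanged if $A$ is modified on a $\mu$-null set, such that
\begin{equation}\label{eq:rule}
a_w=\begin{cases}1&\text{if }m_w(A)>2/3,\\ \widehat a_w&\text{if }1/3\le m_w(A)\le2/3,\\ 0&\text{if }m_w(A)<1/3.\end{cases}
\end{equation}
Moreover, $a(A)\le a(A')$ if $A\subset A'$, and $a(\pom\setminus A)=1-a(A)$.
\end{lemma}

\begin{proof}
Let $a^N(A)$ be zero on the generations $k\le-N$, and define it recursively by \eqref{eq:rule} on the later ones. The right-hand side of \eqref{eq:rule} is non-decreasing in $m_w(A)$ and in $\widehat a_w\in[0,1]$. By induction on the generation, $a^N(A)$ is non-decreasing in $N$ and in $A$. Its limit $a^\infty(A)$ as $N\to\infty$ solves \eqref{eq:rule}. So does $1-a^\infty(\pom\setminus A)$, and we let $a(A)$ be the average of these two solutions.
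\end{proof}

The next proposition is the basic estimate of the paper.

\begin{proposition}\label{prop:energy}
Let $A\subset\pom$ be Borel, $O\subset\pom$ relatively open, and $j\in\Z$. Put
\[
\cG:=\{w\in\cV:\ Q_w\cap\pom\subset O,\ \ell(w)\le2^{-j}\},\qquad h:=a(A)\one_{\cG},\qquad\Delta_w:=h_w-\widehat h_w .
\]
Then
\[
\sum_{w\in\cV}|\Delta_w|\,\mu_w\le9\,\mu(A\cap O).
\]
\end{proposition}

\begin{proof}
Write $A':=A\cap O$ and assume that $\mu(A')<\infty$. If $v\in\cG\cap\cV_{k-1}$, $w\in\cV_k$ and $\psi_v(z_w)>0$, then $Q_w\subset Q_v$ and so $w\in\cG$. Hence $h_w=\widehat h_w=0$ for $w\notin\cG$, and the function $\pi:=\one_\cG-\widehat{\one_\cG}$ is non-negative. Summing \eqref{eq:Lk} for $\one_\cG$ gives
\begin{equation}\label{eq:pi}
\sum_{w\in\cV}\pi_w\psi_w=\lim_{k\to\infty}L_k\one_\cG\le1 .
\end{equation}

For $t\in[0,1]$ let $\phi_w(t):=\int|\one_{A'}-t|\,\psi_w\,d\mu$. This function is affine, with slope $(1-2m_w(A'))\mu_w$. We claim that, for every node $w$,
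\begin{equation}\label{eq:step}
\phi_w(h_w)+\tfrac13|\Delta_w|\mu_w\le\phi_w(\widehat h_w)+2\pi_w\int_{A'}\psi_w\,d\mu .
\end{equation}
This is clear if $w\notin\cG$ or $\mu_w=0$. In the remaining cases $m_w(A')=m_w(A)=:m$. If $m>2/3$, then $h_w=1\ge\widehat h_w$ and the slope is at most $-\mu_w/3$. If $m<1/3$, then $h_w=0\le\widehat h_w$ and the slope is at least $\mu_w/3$. In both cases \eqref{eq:step} holds without its last term. If $1/3\le m\le2/3$, the slope has modulus at most $\mu_w/3$, and $\mu_w\le3\int_{A'}\psi_w\,d\mu$. Moreover, if $w\in\cV_k$, then \eqref{eq:rule} gives
\[
0\le\Delta_w=\sum_{v\in\cV_{k-1}\setminus\cG}\psi_v(z_w)\,a_v(A)\le\pi_w .
\]
So the left-hand side of \eqref{eq:step} is at most $\phi_w(\widehat h_w)+\frac23\pi_w\mu_w$, and the claim follows.

Let $\Phi_k:=\int|\one_{A'}-L_kh|\,d\mu$. For each $y$, the function $t\mapsto|\one_{A'}(y)-t|$ is affine on $[0,1]$. Hence \eqref{eq:refine} and \eqref{eq:Lk} give
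\[
\Phi_k=\sum_{w\in\cV_k}\phi_w(h_w),\qquad\Phi_{k-1}=\sum_{w\in\cV_k}\phi_w(\widehat h_w).
\]
Also $\Phi_{j-1}=\mu(A')$. Sum \eqref{eq:step} over one generation at a time. By induction and \eqref{eq:pi}, for every $k\ge j$,
\[
\Phi_k+\frac13\sum_{i=j}^k\sum_{w\in\cV_i}|\Delta_w|\mu_w\le\mu(A')+2\sum_{i=j}^k\sum_{w\in\cV_i}\pi_w\int_{A'}\psi_w\,d\mu\le3\mu(A').\qedhere
\]
\end{proof}

\section{Packing estimates for the discrete extension}

In this section $A\subset\pom$ is Borel and $O\subset\pom$ is relatively open. Let $a^O_w(A):=a_w(A)$ if $Q_w\cap\pom\subset O$, and $a_w^O(A):=0$ otherwise. Define the open set
\[
U(A,O):=\bigcup\big\{B_1(P):\ P\in\WW,\ a^O_{w(P')}(A)>1/3\text{ for some }P'\sim P\big\}.
\]
It increases with $A$.

\begin{proposition}\label{prop:pack}
We have
\begin{align}
\sum_{P\in\WW}\osc_P\big(a^O(A)\big)\,\mu(B_2(P))&\lesssim\mu(A\cap O),\label{eq:pack}\\
\mu(U(A,O))&\lesssim\mu(A\cap O).\label{eq:weak}
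\end{align}
\end{proposition}

\begin{proof}
Let $h$ and $\Delta$ be as in Proposition \ref{prop:energy}. As $j\to-\infty$, $h$ increases to $a^O(A)$ at each node. By Fatou's lemma and monotone convergence, it suffices to prove both estimates with $h$ in place of $a^O(A)$, uniformly in $j$. By \eqref{eq:expand}, $h=\sum_v\Delta_ve_v$.

If $P'\sim P$, then Lemma \ref{lem:hat}(c) applies to $w(P)$ and $w(P')$ with $K\lesssim1$. Using also Lemma \ref{lem:whit}(b) and then Lemma \ref{lem:hat}(b), we get for every node $v$
\begin{align*}
\sum_{P}\osc_P(e_v)\,\mu(B_2(P))&\lesssim\sum_P\sum_{P'\sim P}D_v(w(P'))\,\mu(I_{w(P')})\\
&\lesssim\sum_{w\in\cV}D_v(w)\,\mu(I_w)\lesssim\mu_v .
\end{align*}
We multiply by $|\Delta_v|$, sum over $v$ and apply Proposition \ref{prop:energy}. This gives \eqref{eq:pack}.

To prove \eqref{eq:weak}, let $Z:=\{\sum_v|\Delta_v|\psi_v>4^{-d}/3\}$. By Chebyshev's inequality and Proposition \ref{prop:energy}, $\mu(Z)\lesssim\mu(A\cap O)$. Let $\mathcal P$ be the family of cubes $P$ having a neighbor $P'$ with $h_{w(P')}>1/3$. For each of them fix such a neighbor and put $w_P:=w(P')$. Lemmas \ref{lem:hat}(a) and \ref{lem:whit}(c) give
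\[
I^*_{w_P}\subset Z\cap B_4(P).
\]
Let $\mathcal P':=\{P\in\mathcal P:B_1(P)\not\subset Z\}$. We claim that, for each $i$, the cubes $I_{w_P}$ with $P\in\mathcal P'\cap\WW_i$ are pairwise disjoint. Suppose instead that $I_{w_R}$ meets $I_{w_P}$ for different $P,R\in\mathcal P'\cap\WW_i$ with $\ell(R)\le\ell(P)$. Then $B_4(R)$ meets $I_{w_P}\subset B_4(P)$, and \eqref{eq:color} gives $\diam B_4(R)\le\ell(P)/100\le\ell(w_P)/4$. Hence $B_1(R)\subset I^*_{w_P}\subset Z$, a contradiction. By the claim and Lemma \ref{lem:whit}(b),
\[
\mu\Big(\bigcup_{P\in\mathcal P}B_1(P)\Big)\le\mu(Z)+C\sum_{i=1}^M\sum_{P\in\mathcal P'\cap\WW_i}\mu(I_{w_P})\lesssim\mu(Z).\qedhere
\]
\end{proof}

Since \eqref{eq:pack} holds for every open set, it improves itself by an argument of John--Nirenberg type.

\begin{proposition}\label{prop:Lq}
For every integer $q\ge1$,
\[
\int\Big(\sum_{P\in\WW}\osc_P\big(a^O(A)\big)\one_{B_1(P)}\Big)^qd\mu\le(Cq)^q\,\mu(A\cap O).
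\]
\end{proposition}

\begin{proof}
By Minkowski's inequality we may restrict the sum to one class $\WW_i$. Put $o_P:=\osc_P(a^O(A))\le1$. For $P,R\in\WW_i$, write $R\preceq P$ if $\ell(R)\le\ell(P)$ and $B_1(R)\cap B_1(P)\ne\varnothing$.

Let $R\preceq P$ and $R\ne P$. Then $B_4(R)\subset B_2(P)$, by \eqref{eq:color} and Lemma \ref{lem:whit}(a). By Lemma \ref{lem:whit}(c), $Q_{w(R')}\subset B_2(P)$ for all $R'\sim R$. Consequently $o_R=\osc_R(a^{O\cap B_2(P)}(A))$. We apply \eqref{eq:pack} to the set $O\cap B_2(P)$ and add the term $R=P$, obtaining
\begin{equation}\label{eq:carl}
\sum_{R\preceq P}o_R\,\mu(B_2(R))\le C\mu(B_2(P)).
\end{equation}
Now expand the $q$-th power and arrange the cubes in each term by non-increasing size. This gives
\[
\int\Big(\sum_{P\in\WW_i}o_P\one_{B_1(P)}\Big)^qd\mu\le q!\sum_{P_1\in\WW_i}o_{P_1}\sum_{P_2\preceq P_1}o_{P_2}\cdots\sum_{P_q\preceq P_{q-1}}o_{P_q}\,\mu(B_2(P_q)).
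\]
We use \eqref{eq:carl} $q-1$ times, starting with the innermost sum, and then \eqref{eq:pack}. The result is the bound $q!\,C^q\mu(A\cap O)$.
\end{proof}

\section{Construction of Varopoulos-type extensions of measurable functions}\label{sec:construction}

Let $\eta(t):=\min(1,(3t-1)_+)$. This function is non-decreasing and $3$-Lipschitz, it vanishes for $t\le1/3$, and $\eta(1-t)=1-\eta(t)$. For $f\in L^0(\mu)$ and a node $w$ with $\mu_w>0$, define
\begin{equation}\label{eq:b}
b_w(f):=\int_{-\infty}^\infty\Big[\eta\big(a_w(\{f>\lambda\})\big)-\one_{(-\infty,0)}(\lambda)\Big]\,d\lambda .
\end{equation}
The first term of the integrand is non-increasing in $\lambda$. Since $m_w(\{f>\lambda\})$ tends to $0$ as $\lambda\to\infty$ and to $1$ as $\lambda\to-\infty$, the integrand has compact support, by \eqref{eq:rule}. Only countably many sets $\{f=\lambda\}$ have positive measure, so Lemma \ref{lem:exist} also gives
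\begin{equation}\label{eq:b2}
b_w(f)=\int_0^\infty\Big[\eta\big(a_w(\{f>\lambda\})\big)-\eta\big(a_w(\{-f>\lambda\})\big)\Big]\,d\lambda .
\end{equation}
Fix a node $w_*$ with $\mu_{w_*}>0$, and put $b_w(f):=b_{w_*}(f)$ when $\mu_w=0$. The extension of $f$ is
\[
u_f:=\sum_{P\in\WW}b_{w(P)}(f)\,\varphi_P .
\]
The sum is locally finite in $\om$, so $u_f\in C^\infty(\om)$.

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Proof of} (iv). By \eqref{eq:b}, $b_w$ is order-preserving, and a change of variables gives $b_w(tf+c)=tb_w(f)+c$ for $t>0$. By \eqref{eq:b2}, $b_w(-f)=-b_w(f)$. This proves (iv). In particular, we may take $c=0$ in (i) and (ii).

In proving (i) and (ii) we only need to consider $\xi\in\supp\mu$. If such a point lies in $B_1(P)$, then $\mu_{w(P')}>0$ for all $P'\sim P$, by Lemma \ref{lem:whit}(b). Hence \eqref{eq:b2} applies to all the nodes that occur below. For $\lambda>0$ put
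\[
U_\lambda:=U(\{|f|>\lambda\},O),\qquad\nu(\lambda):=\mu(O\cap\{|f|>\lambda\}).
\]
The sets $U_\lambda$ decrease in $\lambda$, and $\mu(U_\lambda)\lesssim\nu(\lambda)$ by \eqref{eq:weak}.

\smallskip
\emph{Proof of} (i). Let $x\in\gamma_\alpha(\xi)\cap T_\beta(O)$ and $|u_f(x)|>\lambda$. There is a cube $P$ with $x\in1.1P$ such that $|b_w(f)|>\lambda$ for $w=w(P)$. By Lemma \ref{lem:whit}, $\xi\in B_1(P)$ and $Q_w\cap\pom\subset O$. If we had $a_w(\{|f|>\lambda\})\le1/3$, the integrand in \eqref{eq:b2} would vanish on $[\lambda,\infty)$, by monotonicity. As it has modulus at most $1$, this would give $|b_w(f)|\le\lambda$. Hence $a^O_w(\{|f|>\lambda\})>1/3$, and so $\xi\in U_\lambda$. This proves (i).

\smallskip
\emph{Proof of} (ii). Let $x\in P\cap\gamma_\alpha(\xi)\cap T_\beta(O)$. Then $\xi\in B_1(P)$, and $Q_{w(P')}\cap\pom\subset O$ for all $P'\sim P$. Since
\[
\nabla u_f(x)=\sum_{P'\sim P}\big(b_{w(P')}(f)-b_{w(P)}(f)\big)\nabla\varphi_{P'}(x),
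\]
formula \eqref{eq:b2} yields
\[
\dd(x)|\nabla u_f(x)|\lesssim\sum_\pm\int_0^\infty\osc_P\big(\eta\circ a^O(\{\pm f>\lambda\})\big)\,d\lambda .
\]
By \eqref{eq:whit}, each $P$ meets boundedly many of the layers $\{2^{-j-1}<\dd\le2^{-j}\}$. Therefore, on $\supp\mu$,
\[
\cA_\alpha(\one_{T_\beta(O)}\nabla u_f)\lesssim S:=\int_0^\infty S_\lambda\,d\lambda,
\]
where
\[
S_\lambda:=\sum_\pm\sum_{P\in\WW}\osc_P\big(\eta\circ a^O(\{\pm f>\lambda\})\big)\one_{B_1(P)}.
\]
Since $\eta$ is Lipschitz, Proposition \ref{prop:Lq} gives $\int S_\lambda^q\,d\mu\le(Cq)^q\nu(\lambda)$ for all integers $q\ge1$. Since $\eta=0$ on $[0,1/3]$, the function $S_\lambda$ vanishes outside $U_\lambda$.

Assume that $J:=\int_O|f|^p\,d\mu$ is finite, and take $q:=\lceil2p\rceil+1$. Define
\[
X(\xi):=\sup\{\lambda>0:\xi\in U_\lambda\},\qquad Y(\xi):=\int_0^\infty S_\lambda(\xi)^q\,\lambda^{p-1}\,d\lambda .
\]
As $\{X>\lambda\}\subset U_\lambda$, we have
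\[
\int X^p\,d\mu\le CJ,\qquad\int Y\,d\mu\le(Cq)^q\,p^{-1}J .
\]
Now $S_\lambda(\xi)=0$ for $\lambda>X(\xi)$, and $0<(q-1)/(q-p)\le2$. H\"older's inequality in $\lambda$ thus gives
\[
S\le Y^{1/q}\Big(\int_0^X\lambda^{-\frac{p-1}{q-1}}\,d\lambda\Big)^{1-1/q}\le2\,Y^{1/q}X^{1-p/q}.
\]
By H\"older's inequality with respect to $\mu$,
\[
\|S\|_{L^p(\mu)}\le2\Big(\int Y\,d\mu\Big)^{1/q}\Big(\int X^p\,d\mu\Big)^{1/p-1/q}\le C^{1+1/p}\,q\,p^{-1/q}J^{1/p}.
\]
Since $q\le2(1+p)$ and $p^{-1/q}\le e^{1/p}$, this proves (ii).

\smallskip
\emph{Proof of} (iii). Fix rational numbers $c$ and $\lambda>0$, and let $E:=\{|f-c|\le\lambda\}$. Given $\tau>0$, choose a relatively open set $O\supset E$ with $\mu(O\setminus E)<\tau$. If $\xi\in E$, every $x\in\om$ close enough to $\xi$ lies in $T_\beta(O)$, because $B_4(x)\subset B(\xi,(2+\beta)|x-\xi|)$. So, by (i), the set of $\xi\in E$ for which $|u_f(x_k)-c|>\lambda$ along some sequence $x_k\to\xi$ in $\gamma_\alpha(\xi)$ has outer measure at most $C\tau$. As $\tau$ is arbitrary, this set is null. Outside the union of these null sets over all $c$ and $\lambda$, the conclusion of (iii) holds.
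\end{proof}

\section{Varopoulos-type extensions for Ahlfors regular boundaries}

\begin{proof}[Proof of Theorem \ref{th:AR}]
Write $u:=u_f$ and $R_0:=\diam\pom\in(0,\infty]$. For $x\in\om$ and $t\ge2$ we have
\begin{equation}\label{eq:mass}
\sigma\big(B(x,t\dd(x))\big)\approx_t\min(\dd(x),R_0)^s .
\end{equation}
Let $O:=B(x,6\dd(x))\cap\pom$. Then $x\in T_5(O)\cap\gamma_4(\zeta)$ for every $\zeta\in B(x,2\dd(x))\cap\pom$. We integrate Theorem \ref{th:main}(i) in $\lambda$ and use Theorem \ref{th:main}(ii) with $p=1$. In view of \eqref{eq:Adom} and \eqref{eq:mass}, this gives
\begin{equation}\label{eq:size}
|u(x)-c|+\dd(x)|\nabla u(x)|\lesssim\fint_{B(x,6\dd(x))}|f-c|\,d\sigma,\qquad c\in\R .
\end{equation}

To prove (i), let $B:=B(\xi,r)$ and now take $O:=B(\xi,11r)\cap\pom$. If $x\in B\cap\gamma_1(\zeta)$, then $B(x,\dd(x)/2)\subset\gamma_4(\zeta)\cap T_5(O)$. By \eqref{eq:mass}, Fubini's theorem and Theorem \ref{th:main}(ii),
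\begin{align*}
\int_{B\cap\om\cap\{\dd\le R_0\}}m_\infty(\nabla u)\,\dd^{s-n}\,dx&\lesssim\int_\pom\int_{B\cap\gamma_1(\zeta)}m_\infty(\nabla u)\,\dd^{-n}\,dx\,d\sigma(\zeta)\\
&\lesssim\int_\pom\cA_4(\one_{T_5(O)}\nabla u)\,d\sigma\lesssim r^s\fint_O|f-c|\,d\sigma .
\end{align*}
If $B$ contains points $x$ with $\dd(x)>R_0$, then $O=\pom$. At such points $\dd(x)\ge|x-\xi|/2$, so \eqref{eq:size} gives
\[
m_\infty(\nabla u)(x)\,\dd(x)^{s-n}\lesssim|x-\xi|^{s-n-1}\fint_\pom|f-c|\,d\sigma .
\]
Since $\int_B|x-\xi|^{s-n-1}dx\approx r^s$, (i) follows.

Part (i) gives the bound for $\cC_s(\nabla u)$ in (ii). If $x\in\gamma_{\alpha'}(\xi)$, then $B(x,6\dd(x))$ is contained in $B(\xi,(7+\alpha')\dd(x))$, and the two balls have comparable measure. Hence \eqref{eq:size} gives the other bounds in (ii) and, with $c=f(\xi)$, also (iii).

For (iv), assume by homogeneity that $\|f\|_{\Lip_\tau(\pom)}\le1$. For $x\in\overline\om$ let $\hat x$ be a nearest point of $\pom$. By \eqref{eq:size},
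\[
|u(x)-f(\hat x)|+\dd(x)|\nabla u(x)|\lesssim\dd(x)^\tau,\qquad x\in\om .
\]
Let $x,y\in\overline\om$ with $\dd(y)\le\dd(x)$. If $|x-y|<\dd(x)/2$, integration along the segment gives $|u(x)-u(y)|\lesssim\dd(x)^{\tau-1}|x-y|\le|x-y|^\tau$. Otherwise,
\[
|u(x)-u(y)|\lesssim\dd(x)^\tau+|\hat x-\hat y|^\tau+\dd(y)^\tau\lesssim|x-y|^\tau .
\]
Finally, if $\om$ is bounded or $\pom$ is unbounded, then $\dd\le R_0$ in $\om$. In that case \eqref{eq:L1} and \eqref{eq:mass} give $\int_\om|\nabla u|^2\dd^{s-n}dx\lesssim\|\nabla u\|_{L^\infty(\om)}\|f\|_{L^1(\sigma)}$, which is finite for Lipschitz $f$ with compact support.
\end{proof}

\section{Sharpness of the estimates}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
(a) We integrate along curves, as in the trace theorems of \cite{HR,MZ}. Let $\zeta\in B\cap\pom$ be a point at which $F$ converges to $f(\zeta)$, and let $\Gamma$ be the curve of Definition \ref{def:john}. Its length is less than $\dd(x_B)/\theta\le r/\theta$, so $\Gamma(t)\in\gamma_\alpha(\zeta)\cap2\theta^{-1}B$ for $t>0$. The part of $\Gamma$ on which $\dd\le2^{-j}$ has length at most $2^{-j}/\theta$. Therefore
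\[
|f(\zeta)-F(x_B)|\le\int_\Gamma|\nabla F|\le\theta^{-1}\cA_\alpha(\one_{2\theta^{-1}B}\nabla F)(\zeta),
\]
which proves the first assertion.

In the Ahlfors regular case we apply it with $p=1$ and $F=u_f$, as Theorem \ref{th:AR}(iii) allows. Let $B':=2\theta^{-1}B$. If $x\in\gamma_\alpha(\zeta)\cap B'$ and $y\in B(x,\dd(x)/4)$, then $y\in\gamma_{1+2\alpha}(\zeta)\cap2B'$ and $|\nabla F(x)|\le m_\infty(\nabla F)(y)$. Averaging in $y$ and summing over the layers, we get
\[
\cA_\alpha(\one_{B'}\nabla F)(\zeta)\lesssim\int_{\gamma_{1+2\alpha}(\zeta)\cap2B'}m_\infty(\nabla F)\,\dd^{-n}\,dy .
\]
By Fubini's theorem, $\inf_c\int_B|f-c|\,d\sigma\lesssim r^s\,\cC_s(\nabla u_f)(\xi)$. In the definition of $\cM^\sharp f$ it suffices to take $r<2\diam\pom$, and for these radii $\sigma(B)\approx r^s$. Thus $\cM^\sharp f\lesssim\cC_s(\nabla u_f)$. The opposite inequality is in Theorem \ref{th:AR}(ii).

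\smallskip
(b) Let $\om=\R^2_+$, let $\mu$ be Lebesgue measure on $\R=\pom$ plus a unit mass at $0$, and let $f=\one_{\{0\}}$. Apply (i) with $O=\R\setminus\{0\}$ and $c=0$. Each $x\in\om$ lies in $\gamma_\alpha(\xi)$ for a set of $\xi$ of positive measure. Hence $u_f=0$ on $T_\beta(O)=\om\setminus\gamma_\beta(0)$. If $\beta\le\alpha$, then $u_f$ vanishes on $\om\cap\partial\gamma_\alpha(0)$. By continuity, $|u_f|<1/2$ at points of $\gamma_\alpha(0)$ arbitrarily close to $0$. Since $\mu(\{0\})>0$ and $f(0)=1$, this contradicts (iii).

\smallskip
(c) Suppose that (i) holds with constant $C_0$, and fix $K>\max(2,C_0(1+\beta)/\alpha)$. For $j\ge0$, let $c_j:=1$ if $j$ is even and $c_j:=0$ if $j$ is odd. Put $f:=c_j$ on $\{K^{-j-1}<|\xi|\le K^{-j}\}$ and $f:=0$ elsewhere. Let
\[
O_j:=(-K^{-j},K^{-j}),\qquad t_j:=\frac{K^{-j}}{1+\beta},\qquad x_j:=(0,t_j).
\]
Then $x_j\in T_\beta(O_j)\cap\gamma_\alpha(\xi)$ whenever $|\xi|<\alpha t_j$, while $\mu(O_j\cap\{f\ne c_j\})\le2K^{-j-1}$. If $u_f(x_j)\ne c_j$, then (i) with $c=c_j$ and small $\lambda$ gives $2\alpha t_j\le2C_0K^{-j-1}$, contrary to the choice of $K$. So $u_f(x_j)=c_j$ for all $j$.

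For $|\xi|<\alpha t_m$, the segment from $x_m$ to $x_0$ lies in $\gamma_\alpha(\xi)$, and the variation of $u_f$ on it is at least $m$. Hence $\cA_\alpha(\nabla u_f)(\xi)\ge m$ for these $\xi$. In particular $\cA_\alpha(\nabla u_f)\notin L^\infty(\mu)$. For $p\ge1$ we take $m=\lceil p\rceil$ and obtain
\[
\|\cA_\alpha(\nabla u_f)\|_{L^p(\mu)}\ge m\,(2\alpha t_m)^{1/p}\ge K^{-2}\min\Big(1,\frac{2\alpha}{1+\beta}\Big)\,p,
\]
whereas $\|f\|_{L^p(\mu)}\le2$.
\end{proof}

\end{document}
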